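\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\Pl}{Pl}

\title{Real lines with prescribed contact to projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Pl\"ucker numbers count the lines which meet a linear
subspace of $\PP^n$ and have prescribed orders of contact with a general
hypersurface of degree $d$. We show that, when no order of contact exceeds
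$n$, a proportion $1-O(d^{-1/2})$ of these lines can be real. By Klein's
theorem on flexes, the hypothesis cannot be dropped. For lines through a
point we obtain an exact result in every degree, dimension and codimension:
all the isolated multisingularities of the projection of a complete
intersection from a point can be real at the same time. We also show that
the solutions to the de Jonqui\`eres problems in genus zero can all be real.
The constructions deform products of real factors by the heat operator.
\end{abstract}

\maketitle

\section*{Introduction}

Fulton asked how many solutions to a problem of enumerative geometry can be
real~\cite{Fu84}. All of them can be real for the conics tangent to five
conics~\cite{RTV} and for Schubert problems on Grassmannians
(see~\cite{So97,Va}). Contact of order three or more behaves differently.
Klein proved that at most one third of the $3d(d-2)$ flexes of a nonsingular
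real plane curve of degree $d$ are real~\cite{Kl}.

Flexes and bitangents are the first cases of a general problem, which is to
count the lines that meet a given linear subspace of $\PP^n$ and have
contacts of orders $k_1,\dotsc,k_\ell$ with a hypersurface of degree $d$.
Over $\C$ it goes back to Pl\"ucker and Salmon, and it is solved in all
dimensions by the generalized Pl\"ucker formulas (see~\cite{Ka,FJ,Ju}). When
the subspace is a point, these formulas count the cusps, swallowtails and
other multisingularities of the projection from that point. Over $\R$, the
closest result that we know of is due to Esterov, Mohr and
Mukhina~\cite{EMM}. Using patchworking and a computer, they found a quartic
surface whose discriminant curve has only real cusps.

In this paper we answer Fulton's question asymptotically for all the
generalized Pl\"ucker problems in which $k_i\le n$ for every $i$: the
proportion of real lines can tend to $1$ as $d$ grows
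(Theorem~\ref{T:main}). For lines through a point we answer it exactly. In
every degree and dimension there is a real hypersurface, and more generally
a real complete intersection, for which all the lines of all contact types
are real (Theorem~\ref{T:point} and Corollary~\ref{C:ci}). The same holds
for the hyperplanes with prescribed contact to a rational curve
(Theorem~\ref{T:dJ}). There the case of a single point of contact is the
known existence of maximally inflected curves (see~\cite{So99,KS}). We leave
open the case of a contact of order greater than $n$, as well as the exact
maximum when the linear subspace is not a point.

The usual small perturbation of a union of hyperplanes is not suited to
these problems. On a line passing near a point common to $k$ hyperplanes, a
contact of order $k$ requires, to leading order, that
$\prod_{j=1}^k(y-\lambda_j)=(y-c)^k-\varepsilon$. This has no real solution
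for $k\ge3$ and $\varepsilon\neq0$. We perturb by the heat operator instead.
The right hand side then becomes a Hermite polynomial, and all the $k!$ local
solutions are real, at every multiple point and for every $k$ at once. The
splitting of a multiple root along Hermite zeros is well known in analysis
(see, for example, \cite{Po}); we turn it into a construction of real
solutions in Section~\ref{S:heat}. The asymptotic theorem also needs a
reality statement for lines with marked points, which is proved in
Section~\ref{S:incidence} by Sottile's method of successive
degenerations~\cite{So99,So00}. The results are stated in
Section~\ref{S:statement} and proved in the last three sections.

\section{Lines with prescribed contact}\label{S:contact}

Consider a system of $N$ analytic equations on a manifold of dimension $N$.
A solution is \emph{nondegenerate} if the Jacobian matrix is invertible
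there. By the implicit function theorem, a real nondegenerate solution of a
real system persists under small real perturbations, and stays real and
nondegenerate. Since a nonempty open subset of $\R^M$ is Zariski dense in
$\C^M$, such a perturbation can make the coefficients satisfy any given
nonempty Zariski open condition. We shall use these two facts freely.

The following lemma is a consequence of the refined B\'ezout theorem, which
bounds the sum of the degrees of the irreducible components of an
intersection by the product of the degrees (\cite{Fu98}, Example~12.3.1).

\begin{lemma}\label{L:bezout}
Let $Z\subset\PP^M$ be an irreducible projective variety of dimension $N$.
If the intersection of $Z$ with hypersurfaces of degrees $e_1,\dotsc,e_N$
has $e_1\cdots e_N\deg Z$ isolated points, then it has no other point.
\end{lemma}

Fix $n\ge2$ and the real flag $E_0\subset\dots\subset E_n=\PP^n$, where
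$E_j=\{x_{j+1}=\dots=x_n=0\}$. For $0\le a\le b\le n$, $b\ge1$ and
$\ell\ge0$, define the variety of pointed lines
$$
W_{a,b,\ell}=\{(L,q_0,q_1,\dotsc,q_\ell)\ :\ L\subset E_b\text{ a line},\
q_0\in L\cap E_a,\ q_1,\dotsc,q_\ell\in L\}.
$$
The map $q_0$ exhibits it as a tower of projective bundles over $E_a$. It is
thus a nonsingular real projective variety of dimension $a+b-1+\ell$.

\begin{definition}
A sequence $\bk=(k_1,\dotsc,k_\ell)$ of integers $k_i\ge2$ is
\emph{admissible} if
$$
\sum_{i=1}^\ell(k_i-1)=n-1+a\qquad\text{with}\quad 0\le a\le n-1 .
$$
A \emph{$\bk$-line} of a hypersurface $X\subset\PP^n$ is a line which meets
$E_a$, has intersection multiplicities $k_1,\dotsc,k_\ell$ with $X$ at
$\ell$ distinct points, and is transversal to $X$ elsewhere.
\end{definition}

For $a=n-1$ the incidence condition is void, and for $a=0$ the line passes
through a given point. For a given $n$ there are finitely many admissible
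sequences. We write $k=k_1+\dots+k_\ell$ and denote by $\Aut\bk$ the group of
permutations of the indices which preserve $\bk$.

The variety $W=W_{a,n,\ell}$ has dimension $k$. For a form $F$ of degree $d$,
the \emph{contact system} of $F$ on $W$ consists of the $k$ equations saying
that $F|_L$ vanishes to order at least $k_i$ at $q_i$ for
$i=1,\dotsc,\ell$. Let $W^\circ\subset W$ be the open set where
$q_1,\dotsc,q_\ell$ are distinct. Let $h_i$ be the pull-back of the
hyperplane class by $q_i$, and put
$$
K=\int_W h_1^{k_1}\cdots h_\ell^{k_\ell}.
$$
The next statement is standard. The exact numbers and their leading terms
are computed in~\cite{FJ,Ju}.

\begin{prop}\label{P:complex}
Let $\bk$ be admissible and $d\ge k+1$. For $F$ in a nonempty Zariski open
set, the solutions of the contact system in $W^\circ$ are nondegenerate, and
forgetting the points is an $|\Aut\bk|$-to-one map from these solutions onto
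the $\bk$-lines of $\{F=0\}$. The number $\Pl_\bk(d)$ of these lines
satisfies
\begin{equation}\label{E:upper}
|\Aut\bk|\cdot\Pl_\bk(d)\le K d^k+O(d^{k-1}).
\end{equation}
If $k_i\le n$ for all $i$, then $K>0$.
\end{prop}

\begin{proof}
A divisor of degree at most $d+1$ on a line imposes independent conditions
on forms of degree $d$. By generic smoothness, the solutions in $W^\circ$ are
therefore nondegenerate for a general $F$. The same count of conditions shows
that none of them has $L\subset E_a$, or a higher order of contact at some
$q_i$, or a further multiple point. This gives the first assertion.

The contact system is a section of $J=J_1\oplus\dots\oplus J_\ell$, where the
fiber of $J_i$ is the space of sections of $\mathcal O(d)$ on the divisor
$k_iq_i\subset L$. Filtering by the order of vanishing gives
$$
\int_W c_k(J)=\int_W\prod_{i=1}^\ell\prod_{j=0}^{k_i-1}(dh_i+j\psi_i)
=Kd^k+O(d^{k-1}),
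$$
where $\psi_i$ is the class of the cotangent line to $L$ at $q_i$. The bundle
$J$ is globally generated, so this is the number of zeros of a general
section. As nondegenerate zeros persist, we get~\eqref{E:upper}.

Finally, $K$ is the intersection number
$\sigma_{n-1-a}\,\sigma_{k_1-1}\cdots\sigma_{k_\ell-1}$ on the Grassmannian
of lines. By Pieri's rule it is the Kostka number of shape $(n-1,a)$ and
content $(k_1-1,\dotsc,k_\ell-1)$. If all $k_i\le n$, then the shape
dominates the content, and this number is positive.
\end{proof}

We call a hypersurface of large degree \emph{general} if it is nonsingular
and its equation lies in the open set of Proposition~\ref{P:complex} for
every admissible $\bk$.

\section{Heat operator and multiple roots}\label{S:heat}

For $t\in\R$, consider the operator
$$
H_t=\exp\Bigl(-\frac{t^2}{2}\,\partial_y^2\Bigr)
$$
on polynomials in $y$. It preserves the degree and the leading coefficient,
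and its inverse is $\exp(t^2\partial_y^2/2)$. The Hermite polynomial
$\He_m(y)=H_1(y^m)$ is the monic orthogonal polynomial of degree $m$ for the
Gaussian measure. Hence it has $m$ simple real roots
$\theta_{m,1},\dotsc,\theta_{m,m}$. We need the following version with
parameters of a classical fact (compare~\cite{Po}, Proposition~3.1).

\begin{lemma}\label{L:split}
Let $m_1,\dotsc,m_\ell$ be positive integers and let $c^0\in\R^\ell$ have
distinct coordinates. There are real analytic functions $\rho_{i,\nu}(c,t)$,
for $1\le i\le\ell$ and $1\le\nu\le m_i$, defined near $(c^0,0)$, such that
$\rho_{i,\nu}(c,0)=c_i$ and
$$
H_t\prod_{i=1}^\ell(y-c_i)^{m_i}=
\prod_{i=1}^\ell\prod_{\nu=1}^{m_i}\bigl(y-\rho_{i,\nu}(c,t)\bigr).
$$
For $t\ne0$ their values are pairwise distinct.
\end{lemma}

\begin{proof}
Write $Q(y)=\prod_j(y-c_j)^{m_j}=(y-c_i)^{m_i}Q_i(y)$. The substitution
$y=c_i+t\eta$ gives
$$
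t^{-m_i}(H_tQ)(c_i+t\eta)=
\exp\bigl(-\partial_\eta^2/2\bigr)\bigl[\eta^{m_i}Q_i(c_i+t\eta)\bigr].
$$
The right hand side is a real polynomial in $(\eta,c,t)$. At $t=0$ it equals
$Q_i(c_i)\He_{m_i}(\eta)$, and $Q_i(c_i)\neq0$. By the implicit function
theorem it has real analytic roots $\eta_{i,\nu}(c,t)$ with
$\eta_{i,\nu}(c,0)=\theta_{m_i,\nu}$. Put $\rho_{i,\nu}=c_i+t\eta_{i,\nu}$.
For small $t\ne0$ these are $\deg Q$ distinct roots of the monic polynomial
$H_tQ$, and the factorization follows.
\end{proof}

Let $I$ be a finite set, written as a disjoint union of possibly empty sets
$I_{s,i}$ with $1\le s\le r$ and $1\le i\le\ell$. Put $\mu_{s,i}=|I_{s,i}|$
and $I_s=\bigcup_iI_{s,i}$. Let $B$ be a real analytic manifold of dimension
$|I|-\ell$, and let $\lambda_j$, $j\in I$, be real analytic functions on $B$.
We compare two systems of $|I|$ equations in $(\omega,c)\in B\times\R^\ell$.
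The first one is
\begin{equation}\label{E:diagonal}
\lambda_j(\omega)=c_i\qquad(j\in I_{s,i}).
\end{equation}
The second one is obtained by equating the coefficients in the identities of
monic polynomials
\begin{equation}\label{E:heat}
H_t^{-1}\prod_{j\in I_s}\bigl(y-\lambda_j(\omega)\bigr)
=\prod_{i=1}^\ell(y-c_i)^{\mu_{s,i}}\qquad(s=1,\dotsc,r).
\end{equation}

\begin{prop}\label{P:transfer}
Let $(\omega^0,c^0)$ be a real nondegenerate solution of~\eqref{E:diagonal}.
Assume that for each $s$ the numbers $c_i^0$ with $\mu_{s,i}>0$ are distinct.
Then for small $t\ne0$ the system~\eqref{E:heat} has
$\prod_{s,i}\mu_{s,i}!$ real nondegenerate solutions which tend to
$(\omega^0,c^0)$ as $t\to0$. Their components $\omega$ are pairwise distinct.
\end{prop}

\begin{proof}
Let $\rho_{s,i,\nu}(c,t)$ be the functions given by Lemma~\ref{L:split} for
the $s$-th right hand side of~\eqref{E:heat}. Choose a bijection
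$\nu\colon I_{s,i}\to\{1,\dotsc,\mu_{s,i}\}$ for each pair $(s,i)$, and
consider the system
\begin{equation}\label{E:matched}
\lambda_j(\omega)=\rho_{s,i,\nu(j)}(c,t)\qquad(j\in I_{s,i}).
\end{equation}
It is real analytic in $t$ and equals~\eqref{E:diagonal} at $t=0$. For small
$t$ it has thus a real nondegenerate solution close to $(\omega^0,c^0)$. When
$t\neq0$ the numbers $\rho_{s,i,\nu}$ with a given $s$ are distinct, so
different choices of bijections give different solutions.

Let $V$ be the map which sends a tuple of numbers to the monic polynomial
with these roots. After applying the invertible linear operator $H_t$, the
$s$-th identity of~\eqref{E:heat} reads $V(\lambda)-V(\rho)=0$, where
$\lambda$ and $\rho$ are the two sides of~\eqref{E:matched} for $j\in I_s$.
A solution of~\eqref{E:matched} therefore solves~\eqref{E:heat}. At this
solution the differential of $V(\lambda)-V(\rho)$ is
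$dV\circ(d\lambda-d\rho)$, and $dV$ is invertible because the roots are
simple. Hence the solution is nondegenerate for~\eqref{E:heat}.

Since~\eqref{E:diagonal} is nondegenerate, each $i$ satisfies $\mu_{s,i}>0$
for some $s$. Then $c_i$ is the only root close to $c_i^0$ of the $s$-th left
hand side of~\eqref{E:heat}. So $\omega$ determines $c$, which proves the
last assertion.
\end{proof}

\section{Real incidence conditions on pointed lines}\label{S:incidence}

Let $u_1,\dotsc,u_M$ be linear forms on $\PP^n$. An \emph{incidence system}
on $W_{a,b,\ell}$ is given by a subset $S\subset\{1,\dotsc,M\}$ and a map
$\iota\colon S\to\{0,\dotsc,\ell\}$. Its equations are
$$
u_\alpha(q_{\iota(\alpha)})=0\qquad(\alpha\in S).
$$
Note that each form is used at most once. The system is \emph{square} if
$|S|=\dim W_{a,b,\ell}$ and \emph{overdetermined} if $|S|$ is larger. For a
given $M$ there are finitely many systems of these two kinds.

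\begin{lemma}\label{L:generic}
For $(u_1,\dotsc,u_M)$ in a nonempty Zariski open set, no overdetermined
system has a solution, and at each solution of a square system
\begin{enumerate}
\item the points $q_0,\dotsc,q_\ell$ are distinct,
\item no form $u_\alpha$ vanishes identically on $L$,
\item $u_\alpha(q_i)=0$ only if $\alpha\in S$ and $\iota(\alpha)=i$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a fixed point of $W_{a,b,\ell}$, the system imposes $|S|$ independent
linear conditions on $(u_1,\dotsc,u_M)$. A dimension count gives the
assertion on overdetermined systems. It also gives~(1), since $q_i=q_j$
defines a divisor. The vanishing of some $u_\alpha$ on $L$, or of some
$u_\alpha$ with $\alpha\notin S$ at a point $q_i$, imposes at least one more
condition. This gives~(2), and~(3) for $\alpha\notin S$. For $\alpha\in S$,
property~(3) follows from~(1) and~(2).
\end{proof}

\begin{prop}\label{P:incidence}
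For every $M$ there are real linear forms $u_1,\dotsc,u_M$ which satisfy the
conclusions of Lemma~\ref{L:generic}, and such that every square incidence
system, on every $W_{a,b,\ell}$, has only real nondegenerate solutions.
\end{prop}

\begin{proof}
The varieties $W_{a,b,\ell}$ are compact, so the second property is open in
the real forms. It is thus enough to obtain this property, the first one
following by a small perturbation. We use induction on $M$. For $M=0$ the
only square system is the empty system on $W_{0,1,0}$, which is a real point.

Assume that $u_1,\dotsc,u_{M-1}$ have both properties, and put
$$
u_M=x_n+\tau x_{n-1}+\dots+\tau^nx_0 ,
$$
with $\tau$ real and nonzero. On $E_j$, the form $\tau^{j-n}u_M$ is
polynomial in $\tau$ and equals $x_j$ at $\tau=0$. Consider a square system
on $W_{a,b,\ell}$ with $M\in S$, and let $i=\iota(M)$. When $a=b$ the points
$q_0,\dotsc,q_\ell$ play symmetric roles, and we may assume that $i=0$. This
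leaves two cases.

If $i=0$, the last equation becomes $x_a(q_0)=0$ at $\tau=0$. It has no
solution if $a=0$, and otherwise it defines the reduced divisor
$W_{a-1,b,\ell}$.

If $i\ge1$ and $a<b$, the last equation becomes $x_b(q_i)=0$. Choose locally
a frame $(z,v)$ of the plane of vectors over $L$, with $[z]=q_0$, and write
$q_i=[\xi z+\zeta v]$. Since $x_b(z)=0$, the equation is
$\zeta\,x_b(v)=0$. It defines the reduced union of the nonsingular divisors
$$
\{q_i=q_0\}\simeq W_{a,b,\ell-1}\qquad\text{and}\qquad
\{L\subset E_{b-1}\}=W_{a,b-1,\ell},
$$
the second one being empty if $b=1$. For $b\geq2$ they meet along a copy of
$W_{a,b-1,\ell-1}$.

In both cases the remaining equations involve only $u_1,\dotsc,u_{M-1}$.
They form a square incidence system on each divisor, and an overdetermined
one on the intersection of the two divisors. By the induction hypothesis,
all the solutions of the system at $\tau=0$ are real and nondegenerate. By
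compactness this remains true for small real $\tau$. We take $\tau\neq0$
small enough for all the finitely many square systems.
\end{proof}

\section{Statement of the main results}\label{S:statement}

\begin{thm}\label{T:main}
For every $n\ge2$ there is a constant $C$ with the following property. For
all large $d$ there is a general real hypersurface $X\subset\PP^n$ of degree
$d$ such that, for every admissible $\bk$ with $k_1,\dotsc,k_\ell\le n$, at
least
$$
\Bigl(1-\frac{C}{\sqrt d}\Bigr)\Pl_\bk(d)
$$
of the $\Pl_\bk(d)$ complex $\bk$-lines of $X$ are real and have real points
of contact.
\end{thm}

\begin{rem}
The first excluded case is $n=2$ and $\bk=(3)$, where the conclusion is false
by Klein's theorem. For surfaces in $\PP^3$ and no incidence condition, the
theorem applies to the types $(3,3)$, $(3,2,2)$ and $(2,2,2,2)$, whose
numbers are asymptotic to $d^6/2$, $d^7/2$ and $d^8/12$. It says nothing
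about the types $(4,2)$ and $(5)$.
\end{rem}

For lines through a point we consider several hypersurfaces
$X_1,\dotsc,X_r$, of degrees $d_1,\dotsc,d_r$. A \emph{type of length $\ell$}
is an $r\times\ell$ matrix $\mu=(\mu_{s,i})$ of nonnegative integers, with
row sums $d_1,\dotsc,d_r$ and no zero column. A line $L$ has type $\mu$ if
there are distinct points $q_1,\dotsc,q_\ell\in L$ such that $X_s$ cuts on
$L$ the divisor $\sum_i\mu_{s,i}q_i$ for every $s$. We denote by $\Aut\mu$
the group of permutations of the columns which preserve $\mu$.

\begin{thm}\label{T:point}
Let $n\ge2$, let $p\in\PP^n$ be a real point, and let $d_1,\dotsc,d_r$ be
positive integers such that $\ell=d_1+\dots+d_r-n+1$ is positive. There are
nonsingular real hypersurfaces $X_1,\dotsc,X_r$ of these degrees, which meet
transversally and do not contain $p$, such that
\begin{enumerate}
\item every complex line through $p$ meets $X_1\cup\dots\cup X_r$ in at least
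$\ell$ distinct points,
\item for every type $\mu$ of length $\ell$ there are exactly
$d_1!\cdots d_r!/|\Aut\mu|$ complex lines of type $\mu$ through $p$,
\item all these lines are real, and so are all their intersection points
with $X_1,\dotsc,X_r$.
\end{enumerate}
These properties are stable under small real deformations.
\end{thm}

\begin{cor}\label{C:ci}
Let $Y=X_1\cap\dots\cap X_r$ with $X_1,\dotsc,X_r$ as in
Theorem~\ref{T:point}. Let $\bk=(k_1,\dotsc,k_m)$ be positive integers with
sum $k\le\min_s d_s$, such that $rk_i\ge2$ and $\sum_i(rk_i-1)=n-1$. There
are
$$
\frac1{|\Aut\bk|}\prod_{s=1}^r d_s(d_s-1)\cdots(d_s-k+1)
$$
lines through $p$ whose intersection with $Y$ contains a divisor
$k_1q_1+\dots+k_mq_m$ with distinct $q_i$. All of them are real, with real
points $q_i$.
\end{cor}

\begin{proof}
Such a line meets $X_1\cup\dots\cup X_r$ in at most
$m+\sum_s(d_s-k)=\ell$ points, hence in exactly $\ell$ points. The columns of
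its type are then the vectors $(k_i,\dotsc,k_i)$ together with $d_s-k$ copies
of the $s$-th unit vector for each $s$. Conversely, every line of this type
satisfies the condition. Now apply Theorem~\ref{T:point}.
\end{proof}

For a hypersurface, a contact of order $j+1$ with a line through $p$ is a
Morin singularity $A_j$ of the projection from $p$. Thus all the
$d(d-1)\cdots(d-n+1)$ points of type $A_{n-1}$ can be real. For a threefold
in $\PP^4$, the branch surface can have at the same time its $d!/(d-4)!$
swallowtails, its $d!/(d-5)!$ points of type $A_1A_2$ and its
$d!/(6(d-6)!)$ triple points all real.

Our last result concerns the numbers of de Jonqui\`eres~\cite{dJ} in genus
zero. They are the degrees of the coincident root loci of binary forms,
computed by Hilbert~\cite{Hi}.

\begin{thm}\label{T:dJ}
Let $1\le m<d$ and $\ell=d-m$. There is a real linear series of degree $d$
and dimension $m$ on $\PP^1$, without base points, such that for every
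partition $\mu=(\mu_1,\dotsc,\mu_\ell)$ of $d$ into $\ell$ parts it contains
exactly
$$
\frac{\ell!\,\mu_1\cdots\mu_\ell}{|\Aut\mu|}
$$
complex divisors of the form $\mu_1q_1+\dots+\mu_\ell q_\ell$. In each of
them the points $q_i$ are real and distinct. These properties are stable
under small real deformations.
\end{thm}

\section{Lines through a point}\label{S:point}

We prove Theorem~\ref{T:point}. Take real coordinates
$(x_0:\dots:x_{n-1}:y)$ in which $p=(0:\dots:0:1)$. The lines through $p$ are
indexed by $x\in\PP^{n-1}$, and a hypersurface $X_s$ not containing $p$ has a
homogeneous equation $F_s(x,y)$ which is monic in $y$. Put
$D=d_1+\dots+d_r$. For a type $\mu$ of length $\ell$, consider the identities
\begin{equation}\label{E:type}
F_s(x,y)=\prod_{i=1}^\ell(y-c_i)^{\mu_{s,i}}\qquad(s=1,\dotsc,r).
\end{equation}
The coefficient of $y^{d_s-j}$ gives a homogeneous equation of degree $j$ in
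$(x,c)$. So~\eqref{E:type} is a system of $D$ equations on
$\PP^{n-1+\ell}=\PP^D$, with B\'ezout number $d_1!\cdots d_r!$.

Let $I$ be the disjoint union of sets $I_s$ of cardinalities $d_s$. Choose
real linear forms $\lambda_j(x)$, $j\in I$, with the following property: for
every forest on the vertex set $I$ with at most $n$ edges, the differences
$\lambda_j-\lambda_{j'}$ along the edges are linearly independent. The
differences along a given forest can be prescribed arbitrarily, so a general
choice has this property.

Fix $\mu$ and decompositions $I_s=\bigsqcup_iI_{s,i}$ with
$|I_{s,i}|=\mu_{s,i}$. Consider the linear system
\begin{equation}\label{E:linear}
\lambda_j(x)=c_i\qquad(j\in I_{s,i}).
\end{equation}
Take a spanning tree on each of the $\ell$ nonempty sets
$\bigcup_sI_{s,i}$. These trees form a forest with $D-\ell=n-1$ edges. It
follows that~\eqref{E:linear} has a unique solution in $\PP^D$, which is real
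and nondegenerate and has $x\ne0$. Its coordinates $c_i$ are distinct.
Indeed, if $c_i=c_{i'}$, we could add an edge between the two corresponding
trees and obtain $n$ independent linear forms vanishing at $x$. In particular
the solution determines the decompositions.

There are finitely many types and decompositions. After a real linear change
of the variables $x$, we may assume that $x_0\ne0$ at all these solutions.
Define the forms
$$
F_s(x,y)=\exp\Bigl(\frac{t^2x_0^2}{2}\,\partial_y^2\Bigr)
\prod_{j\in I_s}\bigl(y-\lambda_j(x)\bigr).
$$
In the chart $x_0=1$, the systems~\eqref{E:linear} and~\eqref{E:type}
are~\eqref{E:diagonal} and~\eqref{E:heat}, with $B=\R^{n-1}$. A given $\mu$
has $\prod_sd_s!/\prod_{s,i}\mu_{s,i}!$ decompositions. By
Proposition~\ref{P:transfer}, for small $t\neq0$ each of them gives
$\prod_{s,i}\mu_{s,i}!$ solutions. Hence, for every $\mu$, the
system~\eqref{E:type} has $d_1!\cdots d_r!$ real nondegenerate solutions,
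each with distinct $c_i$.

This is preserved by small real perturbations of the $F_s$, so we may make
the hypersurfaces nonsingular and transversal. By Lemma~\ref{L:bezout} there
are no other complex solutions. The group $\Aut\mu$ acts freely on the
solutions, and its orbits are the lines of type $\mu$. This proves~(2)
and~(3). Suppose that a line through $p$ had fewer than $\ell$ intersection
points. Splitting columns of its type, we would obtain a type $\mu$ of length
$\ell$ and a solution of~\eqref{E:type} in which two of the $c_i$ are equal.
There is no such solution, which proves~(1). \qed

\section{Linear series on the projective line}\label{S:series}

We prove Theorem~\ref{T:dJ}. Identify binary forms of degree $d$ with
polynomials of degree at most $d$ in $y$. Choose distinct real numbers
$y_1,\dotsc,y_\ell$ and put
$$
U_t=\{f\ :\ \deg f\le d,\ (H_tf)(y_j)=0\ \text{ for } j=1,\dotsc,\ell\}.
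$$
Since $H_t$ is invertible, this space has dimension $d+1-\ell=m+1$. The
condition that $\sum_i\mu_iq_i$ be the divisor of an element of $U_t$ is a
system of $\ell$ equations of multidegree $\mu$ on $(\PP^1)^\ell$. These are
hyperplane sections for the embedding by $\mathcal O(\mu_1,\dotsc,\mu_\ell)$,
whose image has degree $\ell!\,\mu_1\cdots\mu_\ell$.

Let $\pi$ be a permutation of $\{1,\dotsc,\ell\}$. By Lemma~\ref{L:split},
near $c^0=(y_{\pi(1)},\dotsc,y_{\pi(\ell)})$ the equations read
\begin{equation}\label{E:series}
\prod_{i,\nu}\bigl(y_j-\rho_{i,\nu}(c,t)\bigr)=0\qquad(j=1,\dotsc,\ell),
\end{equation}
where $c_i$ is the coordinate of $q_i$. Choose $\nu_i\in\{1,\dotsc,\mu_i\}$
for each $i$. The system $\rho_{i,\nu_i}(c,t)=y_{\pi(i)}$ reduces to $c=c^0$
at $t=0$, so it has a real nondegenerate solution near $c^0$ for small $t$.
For $t\ne0$ the $\rho_{i,\nu}$ are distinct, and exactly one factor of each
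equation of~\eqref{E:series} vanishes at this solution. Hence it is a
nondegenerate solution of~\eqref{E:series}, and it determines $\pi$ and the
$\nu_i$.

Taking $t\neq0$ small enough for all $\mu$, we obtain
$\ell!\,\mu_1\cdots\mu_\ell$ real nondegenerate solutions with distinct
coordinates. They persist under a small real perturbation of $U_t$, which we
choose without base points. By Lemma~\ref{L:bezout} there are no other
solutions, and it remains to divide by the free action of $\Aut\mu$. \qed

\section{Lines meeting a linear subspace}\label{S:general}

We prove Theorem~\ref{T:main}. The lines no longer have a common direction,
so the heat operator cannot be applied along them. We apply it across a
family of nearly parallel sheets instead, in such a way that every
transversal line sees the same polynomial in the limit.

Let $e=\lfloor\sqrt d\rfloor$, and assume that $e>k$ for every admissible
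$\bk$. Take $M=e(e+1)$ real linear forms as in
Proposition~\ref{P:incidence}. Divide them into $e+1$ groups of $e$ forms,
and let $A_0,A_1,\dotsc,A_e$ be the products over the groups. Choose a real
affine chart which contains the marked points of all the solutions of all the
square incidence systems. We regard the $A_j$ as polynomials in this chart.
For small nonzero real numbers $\delta$, $t$ and $\varepsilon$, chosen in
this order, put
\begin{equation}\label{E:construction}
\begin{gathered}
\lambda_j=\delta^{\,e-j}A_j\quad(1\le j\le e),\qquad
\Phi(y,x)=H_t^{-1}\prod_{j=1}^e\bigl(y-\lambda_j(x)\bigr),\\
F(x)=\Phi\bigl(A_0(x)/\varepsilon,\,x\bigr).
\end{gathered}
\end{equation}
The polynomial $F$ has degree at most $e^2\le d$, and we homogenize it in
degree $d$.

Fix an admissible $\bk$ with all $k_i\le n$, and let $W=W_{a,n,\ell}$. We
write $\omega=(L,q_0,\dotsc,q_\ell)$ for a point of $W$, and
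$(e)_j=e(e-1)\cdots(e-j+1)$.

\begin{lemma}\label{L:sheets}
Let $T_1,\dotsc,T_\ell$ be disjoint subsets of $\{1,\dotsc,e\}$ with
$|T_i|=k_i$, and let $m_i=\min T_i$. For small $\delta\ne0$ the system
\begin{equation}\label{E:sheets}
A_0(q_i)=0,\qquad\lambda_j(q_i)=\lambda_{m_i}(q_i)\qquad
(1\le i\le\ell,\ j\in T_i\setminus\{m_i\})
\end{equation}
has at least $K\,(e)_\ell\,e^{k-\ell}$ real nondegenerate solutions in
$W^\circ$ such that, for each $i$,
\begin{enumerate}
\item $A_0|_L$ has a simple zero at $q_i$,
\item for $j\ne j'$, one has $\lambda_j(q_i)=\lambda_{j'}(q_i)$ only if
$j,j'\in T_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations of the second kind can be written
$A_j(q_i)=\delta^{\,j-m_i}A_{m_i}(q_i)$. At $\delta=0$ the system thus becomes
\begin{equation}\label{E:limit}
A_j(q_i)=0\qquad(1\le i\le\ell,\ j\in T_i'),\qquad\text{where }\
T_i'=\{0\}\cup T_i\setminus\{m_i\}.
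\end{equation}
Choose a linear factor in each of these $k$ equations, the $\ell$ chosen
factors of $A_0$ being distinct. There are $(e)_\ell\,e^{k-\ell}$ choices. No
form is used twice, so each choice is a square incidence system. By
Proposition~\ref{P:incidence} its solutions are real and nondegenerate, and
their number is therefore $K$.

By Lemma~\ref{L:generic}, these solutions lie in $W^\circ$ and satisfy~(1),
and only the chosen factors vanish at $q_i$. Hence they are nondegenerate
solutions of~\eqref{E:limit}, and different choices give different solutions.
They persist for small $\delta$, and~(1) is preserved. For $j\notin T_i'$,
which includes $j=m_i$, the limit of $A_j(q_i)$ is nonzero, so that
$\lambda_j(q_i)$ has order exactly $e-j$ in $\delta$. These orders are
distinct, which gives~(2).
\end{proof}

There are $(e)_k/(k_1!\cdots k_\ell!)$ choices of $(T_1,\dotsc,T_\ell)$. We
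fix $\delta$ small enough for all of them. By property~(2), different choices
give different points of $W$. Put
$$
R=K\,(e)_k\,(e)_\ell\,e^{k-\ell}.
$$

\begin{lemma}\label{L:roots}
For small $t\ne0$, the system
\begin{equation}\label{E:roots}
A_0(q_i)=0,\qquad(\partial_y^j\Phi)(\gamma_i,q_i)=0\qquad
(1\le i\le\ell,\ 0\le j<k_i)
\end{equation}
has at least $R$ real nondegenerate solutions
$(\omega,\gamma)\in W^\circ\times\R^\ell$ with pairwise distinct $\omega$, at
which $A_0|_L$ has a simple zero at every $q_i$.
\end{lemma}

\begin{proof}
Let $\omega^0$ be a solution given by Lemma~\ref{L:sheets}. Near $\omega^0$
the equations $A_0(q_i)=0$ define a real analytic manifold $B$ of dimension
$k-\ell$. We apply Proposition~\ref{P:transfer} on $B$ to the $\ell$
polynomials $\prod_j(y-\lambda_j(q_i))$. For the $i$-th polynomial we use one
unknown $\gamma_i$ for all the indices in $T_i$, and one unknown $c_{i,j}$
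for each $j\notin T_i$. After eliminating these unknowns, the
system~\eqref{E:diagonal} is~\eqref{E:sheets}, so it is nondegenerate. The
distinctness assumption is property~(2) of Lemma~\ref{L:sheets}. We obtain
$k_1!\cdots k_\ell!$ real nondegenerate solutions of
$$
\Phi(y,q_i)=(y-\gamma_i)^{k_i}\prod_{j\notin T_i}(y-c_{i,j})
\qquad(1\le i\le\ell),
$$
with distinct $\omega\in B$ close to $\omega^0$.

Divide the $i$-th identity by $(y-\gamma_i)^{k_i}$. The vanishing of the
remainder is equivalent to the equations
$(\partial_y^j\Phi)(\gamma_i,q_i)=0$ for $j<k_i$. The identity between the
quotients determines the $c_{i,j}$ as analytic functions of the other
unknowns, because they are simple roots. Eliminating them gives nondegenerate
solutions of~\eqref{E:roots}. Summing over all $\omega^0$, we get $R$
solutions. The assertion on $A_0|_L$ holds by continuity.
\end{proof}

We now fix $t$.

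\begin{lemma}\label{L:contact}
For small $\varepsilon\neq0$, the contact system of the polynomial $F$
defined in~\eqref{E:construction} has at least $R$ real nondegenerate
solutions in $W^\circ$.
\end{lemma}

\begin{proof}
Near a solution given by Lemma~\ref{L:roots}, choose a direction vector
$v=v(\omega)$ of $L$ which is real analytic in $\omega$. Write
$$
A_0(q_i+zv)=A_0(q_i)+z\,G_i(\omega,z).
$$
The function $G_i$ is analytic, and $G_i(\omega,0)\ne0$ because the zero is
simple. Consider the following system in $(\omega,\gamma)$, where
$1\le i\le\ell$ and $0\le j<k_i$:
\begin{equation}\label{E:rescaled}
A_0(q_i)=\varepsilon\gamma_i,\qquad
\frac{\partial^j}{\partial z^j}\Big|_{z=0}
\Phi\bigl(\gamma_i+z\,G_i(\omega,\varepsilon z),\ q_i+\varepsilon zv\bigr)=0.
\end{equation}
It is real analytic in $\varepsilon$. At $\varepsilon=0$ the derivative
equals $G_i(\omega,0)^j(\partial_y^j\Phi)(\gamma_i,q_i)$, so we
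recover~\eqref{E:roots} up to nonvanishing factors. The $R$ solutions of
Lemma~\ref{L:roots} therefore persist for small $\varepsilon$, and their
components $\omega$ remain distinct.

For $\varepsilon\ne0$, the first equations of~\eqref{E:rescaled} give
$\gamma_i=A_0(q_i)/\varepsilon$. After this substitution, the function which
is differentiated in~\eqref{E:rescaled} is $F(q_i+\varepsilon zv)$. Hence the
remaining equations form the contact system of $F$, up to the nonzero factors
$\varepsilon^j$, and the points $\omega$ are real nondegenerate solutions
of it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
There are finitely many admissible sequences, so $\delta$, $t$ and
$\varepsilon$ can be chosen for all of them at once. Perturb the form $F$
slightly to the equation of a general real hypersurface $X$ of degree $d$.
The solutions of Lemma~\ref{L:contact} persist. By
Proposition~\ref{P:complex}, the hypersurface $X$ has at least
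$R/|\Aut\bk|$ real $\bk$-lines with real points of contact. Since
$e=\sqrt d+O(1)$, we have
$$
R=Ke^{2k}\bigl(1+O(e^{-1})\bigr)=Kd^k\bigl(1+O(d^{-1/2})\bigr).
$$
As $K>0$, comparison with~\eqref{E:upper} proves the theorem.
\end{proof}

\end{document}
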